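# Countable dense homogeneity of products of filters and of filters on uncountable sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kunen, Medini and Zdomskyy proved that a filter on $\omega$ is countable dense homogeneous (CDH) if and only if it is a non-meager P-filter. We prove that a product of $\kappa$ filters on $\omega$ is CDH if and only if $\kappa<\mathfrak p$ and every factor is a non-meager P-filter. This answers a question of Hrušák and proves a conjecture of Medini. We also prove, in ZFC, that every other separable product of filters has exactly $2^{\kappa+\aleph_0}$ types of countable dense subsets. For $\kappa=1$ this answers two questions of Kunen, Medini and Zdomskyy. Both results follow from theorems about filters on arbitrary sets.

## 1. Introduction

A *filter* on an infinite set $S$ is always proper and contains the cofinite sets. We view it as a subspace of the Cantor cube $\mathcal P(S)=2^S$.

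Two countable dense subsets of a space $X$ have the same *type* if some homeomorphism of $X$ maps one onto the other. A space is *countable dense homogeneous* (CDH) if it is separable and has only one type of countable dense subsets. A space is *crowded* if it is non-empty and has no isolated points. As usual, $\mathfrak p$ is the pseudointersection number.

### Previous results

Hernández-Gutiérrez and Hrušák [7] proved that $\mathcal F$ and $\mathcal F^\omega$ are CDH whenever $\mathcal F$ is a non-meager P-filter on $\omega$. Building on this and on work of Marciszewski [11], Kunen, Medini and Zdomskyy [10, Theorem 10] proved that for a filter on $\omega$ the following, among other conditions, are equivalent: being a non-meager P-filter, being CDH, having the (strong) Miller property, and being completely Baire.

Assuming $\mathfrak u<\mathfrak g$, they showed that every other filter on $\omega$ has $\mathfrak c$ types of countable dense subsets [10, Theorem 23]. They asked whether the number of types of a filter can consistently lie strictly between $1$ and $\mathfrak c$. They also asked whether ZFC provides a non-meager filter with $\mathfrak c$ types [10, Questions 5 and 6].

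For uncountable products, Steprāns and Zhou [17] showed that $2^\kappa$ is CDH for $\kappa<\mathfrak p$. Hrušák and Zamora Avilés [9] showed that this bound is sharp. Medini and Steprāns [15] extended the positive result to many products of Polish spaces, and the negative result to all products of non-trivial separable metrizable spaces.

Hrušák asked for which cardinals $\kappa$ and filters $\mathcal F$ the power $\mathcal F^\kappa$ is CDH (see [13, Question 1.2]). The best previous result is due to Medini [13, Theorem 5.1]: if $\prod_{\alpha<\kappa}\mathcal F_\alpha$ is CDH, then $\kappa<\mathfrak p$ and every $\mathcal F_\alpha$ is a non-meager P-filter. He also showed that products of fewer than $\mathfrak p$ non-meager P-filters have the Miller property [13, Corollary 4.2], and he conjectured that they are CDH [13, Conjecture 1.3].

### New results

The following three theorems are proved in ZFC.

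**Theorem A.** *Let $\kappa\geq1$ be a cardinal, let $\mathcal F_\alpha$ $(\alpha<\kappa)$ be filters on $\omega$, and let $X=\prod_{\alpha<\kappa}\mathcal F_\alpha$.*

1. *$X$ is CDH if and only if $\kappa<\mathfrak p$ and every $\mathcal F_\alpha$ is a non-meager P-filter.*
2. *If $\kappa\le\mathfrak c$ and $X$ is not CDH, then $X$ has exactly $2^{\kappa+\aleph_0}$ types of countable dense subsets.*

If $\kappa>\mathfrak c$, then $X$ is not separable. So Theorem A determines the number of types of every product of filters on $\omega$. Part 1 proves Medini's conjecture and answers Hrušák's question. Part 2 strengthens the half of the conjecture that was known, and it is new even for $\kappa=1$.

**Corollary.** *A filter on $\omega$ is a non-meager P-filter if and only if it has fewer than $\mathfrak c$ types of countable dense subsets. In particular, every ultrafilter on $\omega$ that is not a P-point has $\mathfrak c$ types.*

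This removes the hypothesis $\mathfrak u<\mathfrak g$ from [10, Theorem 23] and answers both questions from [10] mentioned above.

A product of $\kappa$ filters on $\omega$ is naturally a filter on $\kappa\times\omega$, and our proofs work for filters on arbitrary sets. Say that a filter $\mathcal F$ on $S$ is $\mathrm{CDH}^+$ if it is separable and, for all countable dense $D,E\subseteq\mathcal F$, there are $w\in\mathcal F$ and a homeomorphism $h$ of $2^S$ such that
$$h[D]=E\qquad\text{and}\qquad h(x)\cap w=x\cap w\ \text{ for all }x\subseteq S.$$
Such an $h$ maps $\mathcal F$ onto itself, so $\mathrm{CDH}^+$ implies CDH.

The next theorem extends the characterizations in [10] from $\omega$ to sets of size less than $\mathfrak p$.

**Theorem B.** *Let $\mathcal F$ be a separable filter on a set $S$ with $|S|<\mathfrak p$. The following are equivalent.*

1. *Every sequence in $\mathcal F$ that converges to $S$ has a subsequence whose intersection belongs to $\mathcal F$.*
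2. *For every $f:S\to\omega$, if $f(\mathcal F)=\{x\subseteq\omega:f^{-1}[x]\in\mathcal F\}$ contains the cofinite sets, then it is a non-meager P-filter.*
3. *(Strong Miller property.) Every countable crowded subset of $\mathcal F$ has a crowded subset whose intersection belongs to $\mathcal F$.*
4. *(Miller property.) Every countable crowded subset of $\mathcal F$ has a crowded subset with compact closure in $\mathcal F$.*
5. *Every separable closed subspace of $\mathcal F$ is a Baire space.*
6. *$\mathcal F$ contains no closed copy of $\mathbb Q$.*
7. *$\mathcal F$ is $\mathrm{CDH}^+$.*

**Theorem C.** *Let $\mathcal F$ be a separable filter on $S$. Suppose that*

- *$|S|\ge\mathfrak p$, or*
- *for some countable $C\subseteq S$, the trace $\{x\cap C:x\in\mathcal F\}$ is a filter on $C$ that is not a non-meager P-filter.*

*Then $\mathcal F$ has exactly $2^{|S|}$ types of countable dense subsets.*

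Thus a filter on an arbitrary set $S$ is $\mathrm{CDH}^+$ if and only if it is separable, $|S|<\mathfrak p$, and condition 1 of Theorem B holds.

The homeomorphisms are built in two steps. First we find one compact subgroup of the dual ideal such that the two given dense sets are both dense in every coset that either of them meets. Then we construct a homeomorphism that preserves all cosets of this subgroup. The filter plays no role in the second step.

## 2. Preliminaries

Complementation is a homeomorphism of $\mathcal P(S)$, so we work with the dual ideal. **From now on, $S$ is infinite and $\mathcal I$ is a proper ideal on $S$ containing all finite sets.** Since $\mathcal I$ is dense in $\mathcal P(S)$, a subset of $\mathcal I$ is dense in $\mathcal I$ if and only if it is dense in $\mathcal P(S)$.

We write $x+y$ for symmetric difference. For $z\subseteq S$, the set $\mathcal P(z)$ is a compact subgroup of $\mathcal P(S)$, with cosets
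$$r+\mathcal P(z)=\{x:x\setminus z=r\setminus z\}.$$
For ideals, the requirement on $h$ in the definition of $\mathrm{CDH}^+$ reads: there is $z\in\mathcal I$ with $h(x)+x\subseteq z$ for all $x$.

A sequence $(a_n)$ of subsets of $S$ is *null* if it converges to $\varnothing$, that is, if each point of $S$ belongs to $a_n$ for only finitely many $n$. A sequence in $\mathcal I$ is *bounded* if its union belongs to $\mathcal I$. Condition 1 of Theorem B becomes:

> **(K)** Every null sequence in $\mathcal I$ has a bounded subsequence.

The name is borrowed from the analogous summability property of topological groups. For $S=\omega$, (K) is essentially the boundedness axiom for the basic orders of Solecki and Todorcevic [16].

We use the following standard facts; see [3] and [5] where no other reference is given.

- A family of fewer than $\mathfrak p$ subsets of a countable set, all of whose finite intersections are infinite, has an infinite pseudointersection. Some such family of size $\mathfrak p$ has none.
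- The cardinal $\mathfrak p$ is regular and uncountable, and $\mathfrak p\le\mathfrak b\le\mathfrak c$. If $\omega\le\lambda<\mathfrak p$, then $2^\lambda=\mathfrak c$.
- (Bell [2].) Given fewer than $\mathfrak p$ dense subsets of a $\sigma$-centered poset, some filter on the poset meets all of them.
- A product of at most $\mathfrak c$ separable spaces is separable, while $2^S$ is not separable if $|S|>\mathfrak c$. There is an independent family of $\mathfrak c$ subsets of $\omega$.
- (Talagrand [18].) An ideal on $\omega$ is non-meager if and only if, for every partition of $\omega$ into non-empty finite sets, it contains the union of infinitely many pieces.
- Every countable crowded metrizable space is homeomorphic to $\mathbb Q$. The Cantor set has $\mathfrak c$ pairwise non-homeomorphic countable subspaces [12].

**Lemma 2.1.** *$\mathcal I$ is separable if and only if $|S|\le\mathfrak c$ and $S$ is a countable union of members of $\mathcal I$.*

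*Proof.* A countable dense subset of $\mathcal I$ is dense in $2^S$ and covers $S$. Conversely, suppose that $|S|\le\mathfrak c$ and that $S$ is the increasing union of sets $A_n\in\mathcal I$. Then $\bigcup_n\mathcal P(A_n)$ is a separable dense subset of $\mathcal I$. ∎

**Lemma 2.2.** *If $\{e_m:m\in\omega\}$ is dense in $\mathcal P(S)$ and $(a_m)$ is null, then $\{e_m\cup a_m:m\in\omega\}$ is dense.*

*Proof.* Let $v\subseteq u\subseteq S$ be finite. Since $\mathcal P(S)$ is crowded, $e_m\cap u=v$ for infinitely many $m$. Also $a_m\cap u=\varnothing$ for all but finitely many $m$. ∎

## 3. Property (K)

We do not claim the first lemma as new; for ultrafilters see [4].

**Lemma 3.1.** *An ideal on a countably infinite set has (K) if and only if it is a non-meager P-ideal.*

*Proof.* We may assume $S=\omega$. Suppose (K) holds. A partition into finite sets is a null sequence, so $\mathcal I$ is non-meager by Talagrand's theorem. Given $c_n\in\mathcal I$ for $n\in\omega$, the sequence
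$$a_k=(c_0\cup\dots\cup c_k)\setminus\{0,\dots,k-1\}$$
is null. The union of any subsequence contains each $c_n$ modulo a finite set. Hence $\mathcal I$ is a P-ideal.

Conversely, let $(a_n)$ be a null sequence in a non-meager P-ideal $\mathcal I$. Choose $b\in\mathcal I$ such that each $c_n=a_n\setminus b$ is finite. If infinitely many $c_n$ are empty, we are done. Otherwise, since $(c_n)$ is null, we may pass to a subsequence and assume that the $c_n$ are non-empty and pairwise disjoint. Adding at most one point to each gives a partition of $\omega$. By Talagrand's theorem, $\bigcup_{n\in M}c_n\in\mathcal I$ for some infinite $M$. Then $\bigcup_{n\in M}a_n\in\mathcal I$. ∎

Given ideals $\mathcal I_\alpha$ $(\alpha<\kappa)$ on $\omega$, their *sum* is the ideal of all $x\subseteq\kappa\times\omega$ such that $x_\alpha=\{n:(\alpha,n)\in x\}\in\mathcal I_\alpha$ for every $\alpha$. It is homeomorphic to $\prod_{\alpha<\kappa}\mathcal I_\alpha$. The next proof is the usual tower argument; compare [13, Lemma 3.2].

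**Lemma 3.2.** *If $\kappa<\mathfrak p$ and every $\mathcal I_\alpha$ has (K), then their sum has (K).*

*Proof.* Let $(a_n)$ be a null sequence in the sum. Recursively choose a $\subseteq^*$-decreasing sequence of infinite sets $M_\alpha\subseteq\omega$, for $\alpha<\kappa$, such that
$$\bigcup_{n\in M_\alpha}(a_n)_\alpha\in\mathcal I_\alpha.$$
At stage $\alpha$, take a pseudointersection of the earlier sets and thin it out using (K) for $\mathcal I_\alpha$.

Let $M$ be a pseudointersection of all the $M_\alpha$. Each $M\setminus M_\alpha$ is finite, so $\bigcup_{n\in M}(a_n)_\alpha\in\mathcal I_\alpha$ for every $\alpha$. ∎

**Lemma 3.3.** *Suppose that $|S|<\mathfrak p$ and $\mathcal I$ has (K). For each $i\in\omega$, let $(a^i_k)_{k\in\omega}$ be a null sequence in $\mathcal I$. Then there is $w\in\mathcal I$ such that, for every $i$, we have $a^i_k\subseteq w$ for infinitely many $k$.*

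*Proof.* For $\alpha\in S$, choose $f_\alpha\in\omega^\omega$ such that $\alpha\notin a^i_k$ whenever $k\ge f_\alpha(i)$. Since $|S|<\mathfrak b$, some $g\in\omega^\omega$ eventually dominates every $f_\alpha$. Put
$$b_k=\bigcup\{a^i_k:i\le k\text{ and }g(i)\le k\}\in\mathcal I.$$
If $\alpha\in b_k$, then $g(i)\le k<f_\alpha(i)$ for some $i$. For fixed $\alpha$, only finitely many pairs $(i,k)$ satisfy these inequalities. So $(b_k)$ is null.

Take an infinite $M$ with $w=\bigcup_{k\in M}b_k\in\mathcal I$. Then $a^i_k\subseteq w$ for all $k\in M$ with $k\ge\max\{i,g(i)\}$. ∎

## 4. Constructing homeomorphisms

### Step 1: density in cosets

**Lemma 4.1.** *Let $|S|<\mathfrak p$, let $G$ be a countable dense subset of $\mathcal P(S)$, and let $a,r\subseteq S$. There are finite sets $G_k\subseteq G$ $(k\in\omega)$ such that:*

(i) *the sets $b_k=\bigcup_{d\in G_k}\big((d+r)\setminus a\big)$ form a null sequence;*

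(ii) *for every finite $u\subseteq a$, we have $\{d\cap u:d\in G_k\}=\mathcal P(u)$ for all but finitely many $k$.*

*Proof.* For finite $u\subseteq S$, let $W_u$ be the set of pairs $(H,j)\in[G]^{<\omega}\times\omega$ such that
$$\{d\cap u:d\in H\}=\{x\cap u:x\in r+\mathcal P(a)\}.$$
The set $W_u$ is non-empty because $G$ is dense, and it is therefore infinite because $j$ is arbitrary. If $u\subseteq u'$, then $W_{u'}\subseteq W_u$.

There are at most $|S|<\mathfrak p$ sets $W_u$, so they have an infinite pseudointersection. Enumerate it without repetitions as $\{(G_k,j_k):k\in\omega\}$. Taking $u=\{\alpha\}$ with $\alpha\notin a$ gives (i). Taking $u\subseteq a$ gives (ii). ∎

**Proposition 4.2.** *Suppose that $|S|<\mathfrak p$ and $\mathcal I$ has (K). Let $D,E$ be countable dense subsets of $\mathcal I$. Then there is an infinite $z\in\mathcal I$ with the following property:*

> $(*)$ *For every $r\in D\cup E$, both $D\cap(r+\mathcal P(z))$ and $E\cap(r+\mathcal P(z))$ are dense in $r+\mathcal P(z)$.*

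*Proof.* Applying (K) to a sequence of distinct singletons gives an infinite $c\in\mathcal I$. Let $R$ be the closure of $D\cup E\cup\{c,\varnothing\}$ under finite unions and set differences. Then $R$ is a countable subset of $\mathcal I$.

For each of the countably many triples
$$(G,a,r)\in\{D,E\}\times R\times(D\cup E),$$
fix sets $G_k$ and $b_k$ as in Lemma 4.1. All the sets $b_k$ belong to $R$. By Lemma 3.3, there is $w\in\mathcal I$ such that, for each triple, $b_k\subseteq w$ for infinitely many $k$. Enlarging $w$, we may assume $c\subseteq w$. Put
$$z=\bigcup\{a\in R:a\subseteq w\}.$$
Then $c\subseteq z\subseteq w$, so $z$ is an infinite member of $\mathcal I$.

To verify $(*)$, fix $r\in D\cup E$, $G\in\{D,E\}$, and finite sets $v\subseteq u\subseteq z$. We need $d\in G$ with $d\cap u=v$ and $d+r\subseteq z$.

Since $R$ is closed under finite unions, there is $a\in R$ with $u\subseteq a\subseteq w$. Consider the triple $(G,a,r)$. By (ii) and the choice of $w$, there are $k$ and $d\in G_k$ such that $b_k\subseteq w$ and $d\cap u=v$. Both $a$ and $b_k$ are members of $R$ contained in $w$, so both are contained in $z$. Therefore $d+r\subseteq a\cup b_k\subseteq z$. ∎

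### Step 2: a homeomorphism preserving the cosets

The use of $\sigma$-centered posets to match countable dense sets goes back to [17] and [1]. Homeomorphisms that change only coordinates in a fixed member of the ideal were used for $S=\omega$ in [14] and [7].

**Proposition 4.3.** *Let $|S|<\mathfrak p$, let $z\subseteq S$ be infinite, and let $D,E$ be countable dense subsets of $\mathcal P(S)$ satisfying $(*)$. Then there is a homeomorphism $h$ of $\mathcal P(S)$ such that $h[D]=E$ and $h(x)+x\subseteq z$ for all $x$.*

*Proof.* We regard points as functions $S\to2$, with addition modulo $2$. Fix a countable $C\subseteq S$ such that $x\mapsto x{\restriction}C$ is injective on $D\cup E$. Let $\mathcal C$ be the countable set of continuous functions $2^C\to2$.

**The poset.** Consider triples $(u,\pi,f)$ such that:

- **(P1)** $u\subseteq C$ is finite, and $\pi$ is a permutation of $2^u$ such that $\pi(s)$ and $s$ agree on $u\setminus z$ for every $s\in2^u$;
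- **(P2)** $f$ is a finite partial function from $z\setminus C$ to $\mathcal C$, written $\alpha\mapsto f_\alpha$.

Such a triple defines a continuous map $H:2^S\to2^S$ by
$$H(x)(\alpha)=\begin{cases}\pi(x{\restriction}u)(\alpha)&\text{if }\alpha\in u,\\ x(\alpha)+f_\alpha(x{\restriction}C)&\text{if }\alpha\in\operatorname{dom}f,\\ x(\alpha)&\text{otherwise.}\end{cases}$$
Every equation $H(x)=y$ has exactly one solution. Indeed, the first and third clauses determine $x$ outside $\operatorname{dom}f$, and in particular on $C$. The second clause then determines $x$ on $\operatorname{dom}f$. So $H$ is a homeomorphism. It changes no coordinate outside $z$, so it maps each coset of $\mathcal P(z)$ onto itself.

A *condition* is a quadruple $p=(u,\pi,f,g)$ satisfying (P1), (P2) and the following requirement. Here $H_p$ is the map just defined, and $\operatorname{supp}p=u\cup\operatorname{dom}f$.

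- **(P3)** $g$ is a finite partial injection from $D$ to $E$. For every $d\in\operatorname{dom}g$, the point $g(d)$ belongs to $d+\mathcal P(z)$ and agrees with $H_p(d)$ on $\operatorname{supp}p$.

There is a condition with $u,f,g$ empty. Put $(u',\pi',f',g')\le(u,\pi,f,g)$ if $u'\supseteq u$, $f'\supseteq f$, $g'\supseteq g$, and
$$\pi'(s){\restriction}u=\pi(s{\restriction}u)\quad\text{for all }s\in2^{u'}.$$
If $p'\le p$, then $H_{p'}(x)$ and $H_p(x)$ agree on $\operatorname{supp}p$ for every $x$.

**The poset is $\sigma$-centered.** Give $\mathcal C$ the discrete topology. Since $|S|\le\mathfrak c$, the product $\mathcal C^{z\setminus C}$ has a dense subset $\{F_n:n\in\omega\}$. Every $f$ as in (P2) is contained in some $F_n$. Finitely many conditions with the same $u,\pi,g$, whose third components are contained in the same $F_n$, have a common extension: take the union of their third components. There are only countably many choices of $(u,\pi,g,n)$.

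**Dense sets.** Let $p=(u,\pi,f,g)$ be a condition. We show that it can be extended in each of four ways.

(a) *Any $\alpha\in z\setminus C$ can be put into $\operatorname{dom}f$.* Suppose $\alpha\notin\operatorname{dom}f$. The finitely many points $d{\restriction}C$, for $d\in\operatorname{dom}g$, are distinct. So there is $f_\alpha\in\mathcal C$ with
$$f_\alpha(d{\restriction}C)=d(\alpha)+g(d)(\alpha)\quad\text{for all }d\in\operatorname{dom}g.$$
Add it to $f$.

(b) *Any $\gamma\in C$ can be put into $u$.* Choose a finite $u'$ with $u\cup\{\gamma\}\subseteq u'\subseteq C$ such that restriction to $u'$ is injective on $\operatorname{dom}g\cup\operatorname{ran}g$. For $s\in2^u$ and $t\in2^{u'\setminus(u\cup z)}$, put
$$B(s,t)=\{s'\in2^{u'}:s'\supseteq s\cup t\}.$$
These sets partition $2^{u'}$ and all have the same size.

By (P3), if $d\in\operatorname{dom}g$ and $d{\restriction}u'\in B(s,t)$, then $g(d){\restriction}u'\in B(\pi(s),t)$. Hence the partial injection $d{\restriction}u'\mapsto g(d){\restriction}u'$ extends to a permutation $\pi'$ of $2^{u'}$ mapping each $B(s,t)$ onto $B(\pi(s),t)$. Then $(u',\pi',f,g)$ is a condition extending $p$.

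(c) *Any $d\in D$ can be put into $\operatorname{dom}g$.* Suppose $d\notin\operatorname{dom}g$. The set
$$\{y\in d+\mathcal P(z):y\text{ agrees with }H_p(d)\text{ on }\operatorname{supp}p\}$$
is relatively open in $d+\mathcal P(z)$ and contains $H_p(d)$. The coset is crowded because $z$ is infinite. By $(*)$, the displayed set contains infinitely many members of $E$. Choose one outside $\operatorname{ran}g$ as the image of $d$.

(d) *Any $e\in E$ can be put into $\operatorname{ran}g$.* Suppose $e\notin\operatorname{ran}g$. The set
$$\{x\in e+\mathcal P(z):H_p(x)\text{ agrees with }e\text{ on }\operatorname{supp}p\}$$
is relatively open in $e+\mathcal P(z)$ and contains $H_p^{-1}(e)$. By $(*)$, it contains some $d\in D\setminus\operatorname{dom}g$. Add $(d,e)$ to $g$.

**The homeomorphism.** Items (a)–(d) give at most $|S|<\mathfrak p$ dense sets. By Bell's theorem, there is a filter $\Gamma$ on the poset meeting all of them. The union of the fourth components of the conditions in $\Gamma$ is a bijection $g^*:D\to E$.

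Define $h:2^S\to2^S$ as follows. For $\alpha\in z\cup C$, choose $p\in\Gamma$ with $\alpha\in\operatorname{supp}p$, and let $h(x)(\alpha)=H_p(x)(\alpha)$. This does not depend on $p$, because $\Gamma$ is directed. For all other $\alpha$, let $h(x)(\alpha)=x(\alpha)$.

Each coordinate of $h$ is continuous, and $h$ changes no coordinate outside $z$. By (P3), $h$ extends $g^*$, so $h[D]=E$.

Suppose $h(x)=h(y)$. For every $(u,\pi,f,g)\in\Gamma$ we have $\pi(x{\restriction}u)=\pi(y{\restriction}u)$. Hence $x{\restriction}C=y{\restriction}C$. For $\alpha\in z\setminus C$, the equality
$$x(\alpha)+f_\alpha(x{\restriction}C)=y(\alpha)+f_\alpha(y{\restriction}C)$$
now gives $x(\alpha)=y(\alpha)$. The points $x$ and $y$ also agree outside $z$. So $h$ is injective.

The image of $h$ is compact and contains the dense set $E$, so $h$ is surjective. Therefore $h$ is a homeomorphism. ∎

Propositions 4.2 and 4.3 give the main positive result.

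**Theorem 4.4.** *If $|S|<\mathfrak p$ and $\mathcal I$ is separable and has (K), then $\mathcal I$ is $\mathrm{CDH}^+$.* ∎

## 5. Counting types

Call $Q\subseteq\mathcal I$ *good* if it is homeomorphic to $\mathbb Q$ and its closure in $\mathcal I$ is compact. Homeomorphisms of $\mathcal I$ preserve good sets.

The next proof codes a countable space on the boundary of an invariant open set. This device is due to Hrušák and van Mill [8]; see also [10, Theorem 16].

**Lemma 5.1.** *Suppose that $\mathcal I$ contains an infinite set and has a countable dense subset $B$ with no good subset. Then $\mathcal I$ has at least $\mathfrak c$ types of countable dense subsets.*

*Proof.* Choose disjoint countably infinite sets $a,c\in\mathcal I$, and enumerate $c$ without repetitions as $\{\gamma_n:n\in\omega\}$. Let $Z=\{x\in\mathcal I:x\cap c=\varnothing\}$. Split $\mathcal I\setminus Z$ into open sets $U$ and $V$, according to whether the least $n$ with $\gamma_n\in x$ is even or odd.

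Each $x\in Z$ is the limit of the sequence $x\cup\{\gamma_n\}$, which alternates between $U$ and $V$. So $Z$ is the boundary in $\mathcal I$ of both $U$ and $V$.

For countable $A\subseteq\mathcal P(a)$, define the countable dense set
$$D_A=(B\cap U)\ \cup\ \{b+s:b\in B\cap V,\ s\in[a]^{<\omega}\}\ \cup\ A.$$
Its three parts lie in $U$, $V$ and $Z$, respectively.

For $D\subseteq\mathcal I$, let $O(D)$ be the union of all open $O\subseteq\mathcal I$ such that $D\cap O$ has no good subset. We claim that $O(D_A)=U$.

Clearly $U\subseteq O(D_A)$. Suppose an open set $O$ is not contained in $U$. Then it meets $V$, so there is $b\in B\cap V\cap O$. For some cofinite $a'\subseteq a$, the Cantor set $b+\mathcal P(a')$ is contained in $O$. Then $\{b+s:s\in[a']^{<\omega}\}$ is a good subset of $D_A\cap O$. This proves the claim.

If a homeomorphism $h$ of $\mathcal I$ maps $D_A$ onto $D_{A'}$, the claim gives $h[U]=U$. Hence $h[Z]=Z$, and so $h[A]=A'$. Since $\mathcal P(a)$ has $\mathfrak c$ pairwise non-homeomorphic countable subspaces, the lemma follows. ∎

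We now construct such a set $B$ under each hypothesis of Theorem C. The first construction treats meager filters and non-P-filters at the same time.

**Lemma 5.2.** *Let $\mathcal I$ be separable. Suppose that $(a_m)$ is a null sequence in $\mathcal I$ with no bounded subsequence, and that $\bigcup_ma_m$ is countable. Then $\mathcal I$ has a countable dense subset $B$ such that no crowded subset of $B$ has compact closure in $\mathcal I$.*

*Proof.* Write $\bigcup_ma_m=\{\gamma_i:i\in\omega\}$. Replace each $a_m$ by
$$a_m\cup\big((a_0\cup\dots\cup a_m)\setminus\{\gamma_i:i<m\}\big).$$
The new sequence is still a null sequence in $\mathcal I$ with no bounded subsequence. In addition, $a_i\setminus a_m$ is now finite whenever $i\le m$.

Let $\{e_m:m\in\omega\}$ be dense in $\mathcal I$. Put $b_m=e_m\cup a_m$ and $B=\{b_m:m\in\omega\}$. By Lemma 2.2, $B$ is dense.

Let $Q\subseteq B$ be crowded. We choose $m_0<m_1<\cdots$ such that $q_j=b_{m_j}\in Q$ and
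$$L_j:=a_{m_0}\cup\dots\cup a_{m_j}\subseteq q_{j-1}\cup q_j,\tag{1}$$
where $q_{-1}=q_0$. Start with any $b_{m_0}\in Q$.

Suppose that $m_0,\dots,m_j$ have been chosen. The set $F=L_j\setminus q_j$ is finite because $a_{m_j}\subseteq q_j$, and $F\subseteq q_{j-1}$ by (1). So $\{x:F\subseteq x\}$ is an open neighborhood of $q_{j-1}$, and it contains infinitely many points of $Q$. Choose one of them, $q_{j+1}=b_{m_{j+1}}$, with $m_{j+1}>m_j$. Then $q_{j+1}\supseteq F\cup a_{m_{j+1}}$, which gives (1) for $j+1$.

Suppose that the closure $Y$ of $Q$ in $\mathcal I$ is compact. The sets
$$\{(y,y')\in Y^2:L_j\subseteq y\cup y'\}$$
are closed and decreasing, and they are non-empty by (1). A point $(y,y')$ in their intersection satisfies $\bigcup_ja_{m_j}\subseteq y\cup y'\in\mathcal I$. So $(a_{m_j})$ is bounded, a contradiction. ∎

The second construction refines the argument by which Hrušák and Zamora Avilés [9] showed that $2^{\mathfrak p}$ is not CDH.

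**Lemma 5.3.** *If $\mathcal I$ is separable and $|S|\ge\mathfrak p$, then $\mathcal I$ has a countable dense subset containing no copy of $\mathbb Q$.*

*Proof.* By Lemma 2.1, and since $\mathfrak p$ has uncountable cofinality, some $A\in\mathcal I$ has size $\mathfrak p$. Partition $A$ into sets $S_n$ $(n\in\omega)$ of size $\mathfrak p$.

We first find a countable dense $T_n\subseteq\mathcal P(S_n)$ such that no sequence in $T_n$ converges to $S_n$. Let $\{P_\xi:\xi\in S_n\}$ be a family of subsets of $\omega$ that contains all cofinite sets, has infinite finite intersections, and has no infinite pseudointersection. Let $\{t_i:i\in\omega\}$ be dense in $\mathcal P(S_n)$. Put
$$t_{i,k}=\{\xi\in t_i:k\in P_\xi\},\qquad T_n=\{t_{i,k}:i,k\in\omega\}.$$
If $u\subseteq S_n$ is finite and $k\in\bigcap_{\xi\in u}P_\xi$, then $t_{i,k}\cap u=t_i\cap u$. So $T_n$ is dense.

Suppose that $t_{i_j,k_j}\to S_n$. Then for every $\xi$ we have $k_j\in P_\xi$ for all but finitely many $j$. Hence $k_j\to\infty$, and $\{k_j:j\in\omega\}$ is an infinite pseudointersection of the $P_\xi$. This is impossible, so $T_n$ is as required.

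The set $Y=\{x\in\mathcal I:x\cap S_n\in T_n\text{ for all }n\}$ is dense in $\mathcal I$. It is homeomorphic to
$$\prod_nT_n\times\big(\mathcal I\cap\mathcal P(S\setminus A)\big).$$
The last factor is a continuous image of $\mathcal I$, so $Y$ is separable. Let $\{e_m:m\in\omega\}$ be dense in $Y$, and put $b_m=e_m\cup S_m$. By Lemma 2.2, $B=\{b_m:m\in\omega\}$ is dense in $\mathcal I$.

We have $b_n\cap S_n=S_n$, while $b_m\cap S_n\in T_n$ for $m\ne n$. So no sequence in $B\setminus\{b_n\}$ converges to $b_n$. Hence $B$ contains no copy of $\mathbb Q$. ∎

**Lemma 5.4.** *If $\mathcal I$ is separable and $2^{|S|}>\mathfrak c$, then $\mathcal I$ has $2^{|S|}$ pairwise non-homeomorphic countable dense subsets.*

*Proof.* By Lemma 2.1, $|S|\le\mathfrak c$ and $S$ is an increasing union of sets $A_n\in\mathcal I$. Fix an independent family $(P_{\alpha,i}:\alpha\in S,\ i<2)$ on $\omega$, so that all its finite Boolean combinations are infinite. Removing finitely many points from each member, we may assume that $n\in P_{\alpha,i}$ implies $\alpha\in A_n$.

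For $\sigma:S\to2$, define $d_\sigma:\omega\to\mathcal I$ by
$$d_\sigma(n)=\{\alpha\in S:n\in P_{\alpha,\sigma(\alpha)}\}\subseteq A_n.$$
By independence, the range $D_\sigma$ of $d_\sigma$ is dense.

Let $\tau_\sigma$ be the topology on $\omega$ consisting of the $d_\sigma$-preimages of open sets. It is generated by the sets $P_{\alpha,\sigma(\alpha)}$ and their complements. By independence, $P_{\alpha,i}\in\tau_\sigma$ if and only if $i=\sigma(\alpha)$. So $\tau_\sigma$ determines $\sigma$.

If $h:D_\rho\to D_\sigma$ is a homeomorphism, then $\tau_\rho$ consists of the preimages of open sets under $h\circ d_\rho:\omega\to D_\sigma$. There are only $\mathfrak c$ maps from $\omega$ to $D_\sigma$. So, for each $\sigma$, at most $\mathfrak c$ functions $\rho$ have $D_\rho$ homeomorphic to $D_\sigma$. Since $2^{|S|}>\mathfrak c$, there are $2^{|S|}$ homeomorphism classes. ∎

**Proof of Theorem C.** Let $\mathcal I$ be the dual ideal. It has at most $(2^{|S|})^{\aleph_0}=2^{|S|}$ countable subsets. By Lemma 5.4, it therefore suffices to find $\mathfrak c$ types.

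If $\mathcal I=[S]^{<\omega}$, then $S$ is countable by Lemma 2.1, and $\mathcal I$ is meager. Every meager filter on $\omega$ has $\mathfrak c$ types [10, Corollary 17]. So we may assume that $\mathcal I$ contains an infinite set.

If $|S|\ge\mathfrak p$, apply Lemmas 5.3 and 5.1. Under the other hypothesis, $\mathcal I\cap\mathcal P(C)$ fails (K) by Lemma 3.1, and we apply Lemmas 5.2 and 5.1. ∎

## 6. Proofs of Theorems A and B

**Proof of Theorem A.** The space $X$ is homeomorphic to the sum $\mathcal I$ of the dual ideals, which is an ideal on $S=\kappa\times\omega$. Since $\kappa\times\{n\}\in\mathcal I$ for all $n$, Lemma 2.1 shows that $X$ is separable exactly when $\kappa\le\mathfrak c$. In particular, $X$ is not CDH if $\kappa>\mathfrak c$. Assume $\kappa\le\mathfrak c$.

If $\kappa<\mathfrak p$ and every $\mathcal F_\alpha$ is a non-meager P-filter, then $\mathcal I$ has (K) by Lemmas 3.1 and 3.2. By Theorem 4.4, $X$ is CDH.

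Otherwise, either $|S|\ge\mathfrak p$, or the trace of the dual filter on some $\{\alpha\}\times\omega$ is a filter that is not a non-meager P-filter. By Theorem C, $X$ has exactly $2^{|S|}=2^{\kappa+\aleph_0}$ types. ∎

**Proof of Theorem B.** We work with the dual ideal $\mathcal I$, so condition 1 is (K).

Since $|S|<\mathfrak p$, every point $x$ in the closure of a countable set $A\subseteq\mathcal P(S)$ is the limit of a sequence in $A$. Indeed, if $x\notin A$, take a pseudointersection of the traces on $A$ of the basic neighborhoods of $x$.

$1\Rightarrow2$. Preimages under $f$ of a null sequence form a null sequence, and preimages commute with unions. So the dual ideal of $f(\mathcal F)$ has (K). Apply Lemma 3.1.

$2\Rightarrow1$. Write $S=\bigcup_mA_m$ with $A_m\in\mathcal I$, and let $(a_n)$ be a null sequence in $\mathcal I$. Let $N$ be the countable set $\omega\times[\omega]^{<\omega}$, and define $f:S\to N$ by
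$$f(\alpha)=\big(\min\{m:\alpha\in A_m\},\ \{n:\alpha\in a_n\}\big).$$
The fibers of $f$ belong to $\mathcal I$. By condition 2 and Lemma 3.1, the ideal $\mathcal J=\{x\subseteq N:f^{-1}[x]\in\mathcal I\}$ has (K). The sets $c_n=\{(m,s)\in N:n\in s\}$ satisfy $f^{-1}[c_n]=a_n$ and form a null sequence in $\mathcal J$. A bounded subsequence of $(c_n)$ gives a bounded subsequence of $(a_n)$.

$1\Rightarrow3$. Let $Q\subseteq\mathcal I$ be countable and crowded. For each $q\in Q$, choose a sequence $(q_k)$ in $Q\setminus\{q\}$ converging to $q$. Apply Lemma 3.3 to the null sequences $(q_k\setminus q)_k$, and enlarge the resulting $w\in\mathcal I$ to contain some member of $Q$. If $q\in Q\cap\mathcal P(w)$, then $q_k\subseteq w$ for infinitely many $k$. So $Q\cap\mathcal P(w)$ is crowded, and its union belongs to $\mathcal I$.

$3\Rightarrow4$. For $w\in\mathcal I$, the set $\mathcal P(w)$ is a compact subset of $\mathcal I$.

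$4\Rightarrow6$. No countable compact Hausdorff space is crowded.

$1\Rightarrow5$. Let $Y$ be closed in $\mathcal I$, let $Q$ be a countable dense subset of $Y$, and let $O_n$ $(n\in\omega)$ be dense open subsets of $Y$. Fix $q^*\in Q$. For $q\in Q$ and $n\in\omega$, choose a sequence $(q^n_k)_k$ in $Q\cap O_n$ converging to $q$. Apply Lemma 3.3 to the null sequences $(q^n_k\setminus q)_k$, and enlarge the resulting $w\in\mathcal I$ to contain $q^*$.

The closure $L$ of $Q\cap\mathcal P(w)$ is a compact subset of $Y$ containing $q^*$. Every $q\in Q\cap\mathcal P(w)$ is a limit of points of $O_n\cap Q\cap\mathcal P(w)$, so each $O_n\cap L$ is dense in $L$. By the Baire category theorem for $L$, the point $q^*$ lies in the closure of $\bigcap_nO_n$. Since $q^*$ was arbitrary, $\bigcap_nO_n$ is dense in $Y$.

$5\Rightarrow6$. The space $\mathbb Q$ is separable and not Baire.

$6\Rightarrow1$. Suppose that $(a_n)$ is a null sequence in $\mathcal I$ with no bounded subsequence. Define
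$$\varphi:\mathcal P(\omega)\to\mathcal P(S),\qquad\varphi(M)=\bigcup_{n\in M}a_n.$$
Each coordinate of $\varphi$ depends on finitely many coordinates of $M$. So $\varphi$ is continuous, and its image $L$ is compact and metrizable.

We have $\varphi(M)\in\mathcal I$ exactly when $M$ is finite. Hence $L\cap\mathcal I$ is countable, and both $L\cap\mathcal I$ and $L\setminus\mathcal I$ are dense in $L$. It follows that $L$ is crowded, and so is $L\cap\mathcal I$. Thus $L\cap\mathcal I$ is a closed copy of $\mathbb Q$ in $\mathcal I$.

$1\Rightarrow7$. This is Theorem 4.4.

$7\Rightarrow1$. The ideal $\mathcal I$ contains a countably infinite set $a$. Otherwise $\mathcal I$ would be countable by Lemma 2.1, and the dense sets $\mathcal I$ and $\mathcal I\setminus\{\varnothing\}$ would have different types.

Let $D=\{e_m:m\in\omega\}$ be a dense subset of $\mathcal I$ containing $[a]^{<\omega}$. Given a null sequence $(a_m)$ in $\mathcal I$, the set $E=\{e_m\cup a_m:m\in\omega\}$ is dense by Lemma 2.2. Take a homeomorphism $h$ and $z\in\mathcal I$ such that $h[D]=E$ and $h(x)+x\subseteq z$ for all $x$. The images of the finite subsets of $a$ are infinitely many members of $E$, all contained in $a\cup z$. Hence $a_m\subseteq a\cup z\in\mathcal I$ for infinitely many $m$. ∎

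## 7. An example and a question

Theorem B also applies to filters that do not arise as products.

**Proposition 7.1.** *If $\omega_1<\mathfrak p=\mathfrak c$, then there is a uniform ultrafilter on $\omega_1$ that is CDH.*

*Proof.* Since $2^{\omega_1}=\mathfrak c$, we can list all null sequences of subsets of $\omega_1$ in length $\mathfrak c$. We build an increasing chain of proper ideals, adding countably many generators at each stage and taking unions at limits. Start with the ideal generated by the countable ordinals and the pieces of a partition of $\omega_1$ into $\aleph_0$ uncountable sets.

At the stage assigned to $(a_n)$, successively add each $a_n$ or its complement, keeping the ideal proper. If some $a_n$ is not in the resulting ideal, do nothing more. Otherwise, for each finite union $b$ of generators, the set
$$\Big\{M\subseteq\omega:b\cup\bigcup_{n\in M}a_n=\omega_1\Big\}$$
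is closed and contains no finite set, so it is nowhere dense. There are fewer than $\mathfrak p$ such sets. By Bell's theorem applied to Cohen forcing, some infinite $M$ avoids all of them. Add $\bigcup_{n\in M}a_n$; the ideal remains proper.

Every subset of $\omega_1$ is a term of some null sequence, so the final ideal is maximal. It contains all countable sets, has (K), and is separable by Lemma 2.1. Apply Theorem 4.4. ∎

By Theorem A, plain CDH is equivalent to the conditions of Theorem B for products of fewer than $\mathfrak p$ filters on $\omega$. We have not decided whether this holds for all filters on uncountable sets.

**Question.** Is every CDH filter on an uncountable set $\mathrm{CDH}^+$?

For further open problems on countable dense homogeneity, see [6].
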